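\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{bm}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{Limits of mobility enhancement by solvation shells, and a design that survives high tracer concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Variational methods are used to determine how much a tracer--solvent interaction can speed up a tracer in a dense liquid described by linearized Navier--Stokes--Fourier hydrodynamics.
The answer is set by $m=\partial\ln\eta/\partial\ln\rho$, the sensitivity of solvent viscosity to density.
We prove that
(1) for $m\ge5/3$, no radial potential outside a hard core can raise the tracer diffusivity by more than a factor $m^2$; and
(2) in a sufficiently viscous solvent, an explicit logarithmic repulsion attains this order, with upper and lower bounds that differ by at most a factor $35/8$ at large $m$.
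The attainable enhancement thus grows without limit as a Vogel--Fulcher solvent approaches arrest.
Earlier designs, which flatten molecular coordination shells, give factors of two to three, and flattening has been predicted to become counterproductive at very low tracer loading.
The logarithmic repulsion needs no retuning and keeps an enhancement of order $m^2$ in self-mobility until the shells are close packed. It also raises the solvent diffusivity over the same range.
\end{abstract}

\maketitle

\section{Introduction}

The rate at which an additive moves through a dense liquid matters in controlled release, separations, and the processing of nanocomposites. The size of the additive is usually fixed by its function, but its interaction with the solvent can often be changed. One would like to know how much mobility can be gained in this way.

One route is to optimize a static quantity that correlates with dynamics. Carmer et al.~\cite{Carmer2012} maximized the excess entropy of a tracer in a hard-sphere solvent and obtained soft repulsions that disrupt its coordination shells. In simulations these raised the tracer diffusivity by factors from about two to somewhat more than three, the largest gains we know of for this design problem. The benefit was expected to vanish for large tracers. Potentials that flatten the density profile have since been obtained analytically within density functional theory~\cite{Janek2026}. A second route is to compute the drag for a given solvent inhomogeneity. This has been done for electrostricted solvent around ions~\cite{Stiles1984}, thin solvation layers~\cite{Inayoshi2012}, polymer depletion layers~\cite{Tuinier2006}, heated colloids~\cite{Rings2010}, and adsorption layers in mixtures~\cite{Yabunaka2019}. It is well established from such work that a shell of low viscosity reduces drag.

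Carmer, Jain, Bollinger, van Swol and Truskett~\cite{Carmer2015} found that flattening also speeds up the solvent next to an isolated tracer. However, it slows the solvent in films thinner than about ten solvent diameters (see also Ref.~\onlinecite{Goel2008}). They inferred that a design made at infinite dilution may fail above a tracer density of roughly $0.0065\,\sigma_{\rm t}^{-3}$, where $\sigma_{\rm t}$ is the tracer diameter. Three questions remain. When does an added repulsion help? What is the largest gain that any potential can give? Must the gain be lost when tracers are crowded?

Here we answer these questions for tracers and shells that are large enough for the solvent to be a continuum. A repulsion lowers the local density and hence the viscosity. But solvent must expand to enter the shell and contract to leave it, and this dissipates energy. We show that the competition limits the enhancement to order $m^2$, where $m$ is the logarithmic derivative of viscosity with respect to density, and we construct a potential that reaches this order.

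We then treat many tracers directly in three dimensions, with full hydrodynamic interactions. The same potential enhances both tracer and solvent mobility at every concentration at which the shells do not overlap. All results are derived from the continuum model of Sec.~\ref{sec:methods}. They make no quantitative prediction for the molecular-size tracers of Refs.~\onlinecite{Carmer2012,Carmer2015}.

\section{Theoretical Methods}
\label{sec:methods}

The tracer has a smooth, thermally insulating hard core of exclusion radius $a$. Outside the core it exerts a potential $\varphi(r)$ on each solvent particle. At temperature $T$ the equilibrium number density $\rho(r)$ satisfies $\mu(\rho)+\varphi=\text{const}$, where $\mu$ is the chemical potential. We consider positive, continuous, piecewise smooth profiles that tend to the bulk density $\rho_0$. The shear viscosity $\eta$, bulk viscosity $\eta_{\rm b}$, thermal conductivity $\kappa$, entropy per particle $s$, and solvent self-diffusivity $D_{\rm s}$ are functions of the local density. We write $\eta_0=\eta(\rho_0)$ and
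\begin{equation}
m=\left.\frac{\partial\ln\eta}{\partial\ln\rho}\right|_{T,\,\rho=\rho_0}.
\end{equation}

Let the tracer move slowly at velocity $\vec U$. Let $\vec v$ be the solvent velocity in its frame and $\vec q$ the heat flux. To first order in $\vec U$, the balances of mass and entropy are
\begin{equation}
\nabla\cdot(\rho\vec v)=0,\qquad \nabla\cdot(\rho s\vec v+\vec q/T)=0 .
\label{eq:constraints}
\end{equation}
The normal components of $\vec v$ and $\vec q$ vanish on the core, and $\vec v\to-\vec U$ far away. The friction coefficient $\zeta$ is given by $\zeta U^2=\min W$ over all such fields, where
\begin{equation}
W=\int\left[2\eta|\mathsf e|^2+\eta_{\rm b}(\nabla\cdot\vec v)^2+\frac{|\vec q|^2}{\kappa T}\right]d\vec r
\label{eq:W}
\end{equation}
and $\mathsf e$ is the traceless rate of strain. This is the principle of minimum dissipation~\cite{Keller1967}. To check it in the present setting, attach multipliers $\mu_1$ and $T_1$ to Eq.~\eqref{eq:constraints}. Stationarity gives $\vec q=-\kappa\nabla T_1$, zero tangential stress on the core, and $\nabla\cdot\bm\tau=\rho\nabla\mu_1+\rho s\nabla T_1$ for the viscous stress $\bm\tau$. By the Gibbs--Duhem relation, the last equation is the linearized momentum balance in the field $\varphi$. Since $W$ is convex, the solution is its minimizer.

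A bare tracer has the slip friction $\zeta_0=4\pi\eta_0a$. By the Einstein relation, the potential multiplies its diffusivity by
\begin{equation}
E=\zeta_0/\zeta .
\end{equation}

By linearity and spherical symmetry, the minimizer has components $v_r=Uf(r)\cos\theta$ and $v_\theta=-Uh(r)\sin\theta$, with $\theta$ measured from $-\vec U$. Here $f(a)=0$ and $f,h\to1$ at infinity. With a dot denoting $r\,d/dr$, define
\begin{equation}
A=\dot f-(f-h),\qquad B=\dot h+(f-h),\qquad \Theta=\dot f+2(f-h).
\end{equation}
In units of $U/r$ one has $\mathsf e_{rr}-\mathsf e_{\theta\theta}=A\cos\theta$, $2\mathsf e_{r\theta}=-B\sin\theta$, and $\nabla\cdot\vec v=\Theta\cos\theta$. The viscous part of Eq.~\eqref{eq:W} and the mass balance become
\begin{equation}
\frac{W_{\rm visc}}{\zeta_0U^2}=\frac{1}{3a\eta_0}\int_a^\infty\left[\eta\left(\tfrac43A^2+2B^2\right)+\eta_{\rm b}\Theta^2\right]dr,
\qquad \Theta=-f\,\frac{\dot\rho}{\rho}.
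\label{eq:radial}
\end{equation}

At finite concentration, tracers with centers $\vec X_i$ and velocities $\vec U_i$ sit in a container with no-slip walls. The potential has finite range $R$, and the shells $|\vec r-\vec X_i|<R$ overlap neither each other nor the walls. The cores occupy a volume fraction $\phi$. As in Ref.~\onlinecite{Carmer2015}, we hold the amount of solvent fixed, so that $\langle\rho\rangle=\rho_0$. Angle brackets denote an average over the volume outside the cores. If $\vec u$ is the laboratory velocity, Eq.~\eqref{eq:constraints} holds in shell $i$ with $\vec v=\vec u-\vec U_i$, and $\nabla\cdot\vec u=\nabla\cdot\vec q=0$ between shells. The minimum of $W$ is a quadratic form in the $\vec U_i$, and the inverse of its matrix is the mobility matrix $\mathsf M$.

A labeled solvent particle among fixed surfaces obeys the Fokker--Planck equation used in Ref.~\onlinecite{Carmer2015}. For its probability density $\Pi$, this reads
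\begin{equation}
\partial_t\Pi=\nabla\cdot\left[\rho D_{\rm s}\nabla(\Pi/\rho)\right].
\label{eq:FP}
\end{equation}

Our upper bound on $E$ assumes only that, for some $b\ge0$,
\begin{equation}
\eta(\rho)\ge\eta_0(\rho/\rho_0)^m,\qquad \eta_{\rm b}\ge b\eta .
\label{eq:convex}
\end{equation}
The first inequality holds whenever $\ln\eta$ is convex in $\ln\rho$. For the explicit design we first take $m>2$ and
\begin{equation}
\eta=\eta_0\Big(\frac{\rho}{\rho_0}\Big)^{m},\quad \eta_{\rm b}=b\eta,\quad
D_{\rm s}=D_0\Big(\frac{\rho}{\rho_0}\Big)^{-p},\quad \mu=\mu_0+K\ln\frac{\rho}{\rho_0},
\label{eq:power}
\end{equation}
with $K>0$ and $m/2\le p\le m$. This range of $p$ allows for a fractional Stokes--Einstein relation. These forms are needed only over the narrow range of densities that occurs, and we extend the results to a Vogel--Fulcher solvent afterward. Over that range let $\kappa\ge\kappa_0$ and $|\partial s/\partial\ln\rho|\le s_1$. Heat conduction then enters through the length
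\begin{equation}
\ell=\left(\frac{\kappa_0\eta_0}{T\rho_0^2s_1^2}\right)^{1/2},
\end{equation}
which is large in a viscous liquid and infinite in an isothermal one.

\section{Results \& Discussion}

We first ask when a weak repulsion speeds up an isolated tracer. Let $y=\ln(\rho/\rho_0)$ be small and of finite range. The bare flow has $f_0=1-a/r$, $A_0=3a/2r$, and $B_0=\Theta_0=0$. Because $W$ is stationary, we may hold the mass flux $\rho\vec v$ fixed to first order, which gives $A=(1-y)A_0-f_0\dot y$. The terms in $B$, $\Theta$ and $\vec q$ are of second order. Equation~\eqref{eq:radial} and an integration by parts then give, to first order,
\begin{equation}
\frac{\zeta}{\zeta_0}-1=\frac{4}{9a}\int_a^\infty\left[(m-2)yA_0^2-2A_0f_0\dot y\right]dr
=\left(m-\tfrac23\right)a\int_a^\infty\frac{y}{r^2}\,dr .
\label{eq:weak}
\end{equation}
A repulsion has $y\le0$. Every weak repulsion therefore makes the tracer faster if $m>2/3$, even though it makes the tracer look larger, and slower if $m<2/3$.

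The gain cannot be increased indefinitely by strengthening or reshaping the potential. \emph{If Eq.~\eqref{eq:convex} holds with $m\ge2/3$, then every radial potential, of any sign, strength and range, satisfies}
\begin{equation}
E\le1+\frac n2+\frac{7n^2}{16}+\frac{(\nu-n)^2}{3b}
\qquad\text{for all }0\le n\le\nu\equiv\frac{3m-2}{2}.
\label{eq:limit}
\end{equation}
For $n=\nu$ the last term is absent and $b=0$ is allowed. This choice gives
\begin{equation}
E\le\frac{63m^2-36m+60}{64},
\label{eq:msq}
\end{equation}
which is below $m^2$ for $m\ge5/3$. At $m=2/3$ it gives $E\le1$, so the bare core is exactly optimal at the threshold of Eq.~\eqref{eq:weak}.

To prove Eq.~\eqref{eq:limit}, we construct a quantity that must rise from 0 to 1 and can rise only where energy is dissipated. The strategy is that of the Modica--Mortola bound on interfacial energy~\cite{Modica1977}. Put $\psi=(\rho/\rho_0)^{m/2}$ and $N=\frac43A^2+2B^2+b\Theta^2$. Dropping the thermal term and using Eq.~\eqref{eq:convex}, we have
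\begin{equation}
\frac1E\ge\frac1{3a}\int_a^\infty\psi^2N\,dr .
\label{eq:N}
\end{equation}
The definitions and the mass balance imply
\begin{equation}
\dot f=\frac{2A+\Theta}{3},\quad \dot f+\dot h=A+B,\quad \Theta-A=3(f-h),\quad f\dot\psi=-\frac m2\psi\Theta .
\label{eq:ident}
\end{equation}
With $x=2f/(f+h)$, define
\begin{equation}
G=\begin{cases}
0,& f\le0,\\
\psi f,& f>0,\ f\ge h,\\
\psi f x^n,& 0<f<h .
\end{cases}
\end{equation}
The ratio $G/\psi$ is a Lipschitz function of $(f,h)$, so $G(r)$ is locally absolutely continuous. Moreover $G(a)=0$ and $G(\infty)=1$. Let $C$ be the right side of Eq.~\eqref{eq:limit}. We claim that almost everywhere
\begin{equation}
\dot G\le\psi\,(CN/3)^{1/2}.
\label{eq:calib}
\end{equation}

In the first case $\dot G=0$ almost everywhere. In the second case $\Theta\ge A$, and Eq.~\eqref{eq:ident} gives
\begin{equation}
\frac{\dot G}{\psi}=\frac{2A-\nu\Theta}{3}\le\frac{(2-n)A-(\nu-n)\Theta}{3}.
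\end{equation}
By the Cauchy--Schwarz inequality, the square of the last expression is at most $(N/3)[(1-n/2)^2+(\nu-n)^2/3b]\le CN/3$. In the third case $0<x<1$, and
\begin{equation}
\frac{\dot G}{\psi}=x^n\left(\frac{2(n+1)}3-\frac{nx}2\right)A-\frac{nx^{n+1}}2B-\frac{(\nu-n)x^n}{3}\Theta .
\end{equation}
The coefficient of $A$ is positive and has derivative $n(n+1)x^{n-1}(\frac23-\frac x2)\ge0$. All three coefficients are thus bounded in magnitude by their values at $x=1$, and
\begin{equation}
\left(\frac{\dot G}{\psi}\right)^2\le N\left[\frac34\left(\frac{4+n}{6}\right)^2+\frac{n^2}{8}+\frac{(\nu-n)^2}{9b}\right]=\frac{CN}{3}.
\end{equation}
This establishes Eq.~\eqref{eq:calib}. Integrating it against $dr/r$ and using Eq.~\eqref{eq:N} gives
\begin{equation}
1\le\left(\frac C3\int_a^\infty\psi^2N\,dr\right)^{1/2}\left(\int_a^\infty\frac{dr}{r^2}\right)^{1/2}\le\left(\frac CE\right)^{1/2},
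\end{equation}
which is Eq.~\eqref{eq:limit}. The relation between $\varphi$ and $\rho$ was never used, so the bound holds however the density profile is produced.

We now construct a potential that attains the order $m^2$. Choose $0<\epsilon<1$, $0<d\le a/2$, and $R>R_1\equiv a+d$. Set $\gamma=2/(m-2)$ and
\begin{equation}
\varphi(r)=-\gamma K\ln\chi(r),\qquad
\chi(r)=\begin{cases}
\epsilon,& a\le r\le R_1,\\[2pt]
\epsilon+(1-\epsilon)\dfrac{R_1^{-1}-r^{-1}}{R_1^{-1}-R^{-1}},& R_1\le r\le R,\\[6pt]
1,& r\ge R .
\end{cases}
\label{eq:design}
\end{equation}
This is a bounded, monotonic repulsion. For the solvent of Eq.~\eqref{eq:power}, it produces the radial distribution function $g=\chi^\gamma$. Write $\alpha=(R/a)^3$ and $\alpha_1=(R_1/a)^3$. \emph{Then $E\ge1/\omega$, where}
\begin{equation}
\omega=\frac{(10+3b)\gamma^2}{9}\frac{RR_1}{a(R-R_1)}+\frac{2\epsilon^2R_1^4}{3ad^3}
+\frac{\gamma^2a^2}{3\ell^2}\left[2(\alpha-\alpha_1)+(\alpha_1-1)\frac{R_1^2}{d^2}\ln^2\epsilon\right].
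\label{eq:omega}
\end{equation}

The proof uses a trial flow in which solvent passes straight through the outer shell and goes around the core only inside the low-viscosity layer $a<r<R_1$. Let $\vec J=-\vec U$ for $r\ge R_1$. In the inner layer let
\begin{equation}
J_r=UP\cos\theta,\qquad J_\theta=-U\left(P+\tfrac12\dot P\right)\sin\theta,\qquad P=1-\frac{w^2}{d^2},
\label{eq:J}
\end{equation}
where $w=R_1-r$. This field is continuous, divergence free, and tangent to the core. Since $0\le P\le1$ and $0\le\frac12\dot P=rw/d^2\le a/d$, it obeys $|\vec J|\le UR_1/d$. Take
\begin{equation}
\vec v=\vec J/g,\qquad \vec q=-T\rho\,(s-s_{\rm out})\,\vec v ,
\label{eq:trial}
\end{equation}
where $s_{\rm out}$ is the value of $s$ outside the shell. Both constraints in Eq.~\eqref{eq:constraints} hold. For $r\ge R$, the heat flux and the laboratory velocity vanish.

For $R_1<r<R$ we have $f=h=1/g$, so $A=B=\Theta=\dot f$. Because $g^{m-2}=\chi^2$, it follows that $\eta\dot f^2=\eta_0\gamma^2\dot\chi^2$. Also $\int\dot\chi^2dr=(1-\epsilon)^2RR_1/(R-R_1)$. By Eq.~\eqref{eq:radial}, this region contributes at most the first term of $\omega$.

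In the inner layer $g$ is constant, $\eta/g^2=\eta_0\epsilon^2$, and $\Theta=0$. There $gA=3rw/d^2$ and $gB=r(3w-R_1)/d^2$. Since $w\le R_1/3$,
\begin{equation}
g^2\left(\tfrac43A^2+2B^2\right)=\frac{r^2}{d^4}\left(2R_1^2-12R_1w+30w^2\right)\le\frac{2R_1^4}{d^4}.
\end{equation}
Integration over the thickness $d$ gives the second term.

The thermal dissipation is at most $\eta_0\gamma^2\ell^{-2}\int|\vec J|^2\ln^2\chi\,d\vec r$. In the outer shell $\chi$ is concave in $r^3$, so $\chi\ge(r^3-R_1^3)/(R^3-R_1^3)$. The right side is uniformly distributed on $[0,1]$ with respect to volume. Volume averages over the outer shell therefore obey
\begin{equation}
\overline{-\ln\chi}\le1,\qquad \overline{\ln^2\chi}\le2 .
\label{eq:logs}
\end{equation}
Together with the bound on $|\vec J|$, this gives the third term and completes the proof.

As an illustration, take $m=100$, $b=1$, $d=a/2$, $R=3a$, $\epsilon=0.01$, and $a\le\ell/20$. The three terms of $\omega$ are at most $0.00181$, $0.0027$ and $0.00018$. Hence $E>210$, although the density is nowhere reduced by more than $9\%$.

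For the limit $m\to\infty$ we fix $b$ and $R/a$ and choose
\begin{equation}
\epsilon=m^{-3/2},\qquad d=am^{-1/4},\qquad a\le\ell m^{-1/4}.
\label{eq:scaling}
\end{equation}
The last two terms of $\omega$ are then $O(m^{-9/4}\ln^2m)$, so
\begin{equation}
\frac1\omega=\frac{9\,(1-a/R)}{12b+40}\,m^2\,[1+o(1)].
\label{eq:asym}
\end{equation}
The ratio $R/a$ may be as large as we like. In Eq.~\eqref{eq:limit} we may take $n=16\nu/(16+21b)$. \emph{The largest enhancement over all radial potentials therefore satisfies}
\begin{equation}
\frac{9}{12b+40}-o(1)\le\frac{E_{\max}}{m^2}\le\frac{9}{12b+64/7}+o(1).
\label{eq:main}
\end{equation}
The two constants differ by at most a factor $35/8$, and their ratio tends to one for large $b$. The exponent has a simple origin. A relative density change of order $1/m$ is enough to soften the solvent. Carrying that change along requires solvent velocities of order $U/m$ in the viscous region, and dissipation is quadratic in velocity. The mechanism resembles regelation, in which ice melts ahead of a moving body and refreezes behind it~\cite{Nye1967}.

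We next consider finite tracer concentration. Solvent expelled from the shells now compresses the rest of the fluid, which is the packing effect identified in Ref.~\onlinecite{Carmer2015}. For a fixed potential, Eq.~\eqref{eq:power} gives $\rho=\lambda\rho_0g$, with the same $g$ as at infinite dilution and $\lambda=1/\langle g\rangle$. Every viscosity is multiplied by $\lambda^m$. If the deficit $\int(1-g)\,d\vec r$ of one shell equals $\Delta$ core volumes, then $\lambda^m\ge e^{m\Delta\phi}$. This exceeds the largest possible gain, $m^2$, once $\phi>2\ln m/(m\Delta)$. A very low critical loading is thus to be expected for a shell with $\Delta$ of order one.

The potential of Eq.~\eqref{eq:design} avoids this because its deficit is only of order $1/m$. Jensen's inequality, $\langle g\rangle\ge\exp\langle\ln g\rangle$, and Eq.~\eqref{eq:logs} give
\begin{equation}
0\le\ln\lambda\le\frac{\gamma\phi}{1-\phi}\left[\alpha-\alpha_1+(\alpha_1-1)\ln\frac1\epsilon\right].
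\end{equation}
With the choice in Eq.~\eqref{eq:scaling}, this becomes
\begin{equation}
m\ln\lambda\le[2+o(1)]\,c,\qquad c=\frac{(\alpha-1)\phi}{1-\phi}<1,
\label{eq:lambda}
\end{equation}
where the error term is independent of $\phi$. Here $c$ is the fraction of the solvent volume that lies inside shells. The packing penalty is therefore asymptotically at most $e^2$.

\emph{For any number of tracers and every configuration with nonoverlapping shells,}
\begin{equation}
\mathsf M\ge\frac{\mathsf I}{\lambda^m\omega\zeta_0},\qquad\text{whereas}\qquad
\mathsf M^{\rm bare}_{ii}\le\frac{8\,\mathsf I}{3\zeta_0}.
\label{eq:many}
\end{equation}
These are inequalities between symmetric matrices, and $\mathsf M_{ii}$ is the self-mobility block of tracer $i$. \emph{Each tracer's self-mobility is thus raised by at least the factor}
\begin{equation}
\frac{3}{8\lambda^m\omega}\ge\frac{27\,(1-a/R)\,e^{-2c}}{8\,(12b+40)}\,m^2\,[1-o(1)].
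\label{eq:gain}
\end{equation}

For the first inequality in Eq.~\eqref{eq:many}, use the trial fields of Eq.~\eqref{eq:trial} in each shell and set $\vec u=\vec q=0$ elsewhere. The pieces fit together because each vanishes at the edge of its shell. The viscous terms are multiplied by $\lambda^m$ and the thermal bound by $\lambda^2\le\lambda^m$. Hence $\min W\le\lambda^m\omega\zeta_0\sum_i|\vec U_i|^2$, as required.

For the second inequality, let $\vec u$ be the incompressible Stokes flow around bare cores. Denote their surfaces by $S_k$ and their outward normals by $\vec n$. Then
\begin{equation}
\frac{W}{\eta_0}=\int|\nabla\vec u|^2d\vec r+\frac1a\sum_k\oint_{S_k}|\vec u-\vec U_k|^2dS .
\label{eq:korn}
\end{equation}
To see this, note that $2|\mathsf e|^2-|\nabla\vec u|^2$ is the divergence of $(\vec u\cdot\nabla)\vec u$. On $S_k$ write $\vec u=\vec U_k+\vec v$ with $\vec v$ tangential. The field $(\vec U_k\cdot\nabla)\vec u=\nabla\times(\vec u\times\vec U_k)$ has no net flux through $S_k$, while $\vec n\cdot(\vec v\cdot\nabla)\vec v=-|\vec v|^2/a$. This gives Eq.~\eqref{eq:korn}.

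Now let $\vec j=(\vec r-\vec X_i)/(4\pi|\vec r-\vec X_i|^3)$. This field has unit flux through $S_i$ and zero flux through every other $S_k$. The divergence theorem gives
\begin{equation}
-\vec U_i=\int(\vec j\cdot\nabla)\vec u\,d\vec r+\sum_k\oint_{S_k}(\vec j\cdot\vec n)(\vec u-\vec U_k)\,dS ,
\end{equation}
where the volume integral is over the fluid. By Eq.~\eqref{eq:korn} and the Cauchy--Schwarz inequality,
\begin{equation}
|\vec U_i|^2\le\frac W{\eta_0}\left[\int|\vec j|^2d\vec r+a\sum_k\oint_{S_k}(\vec j\cdot\vec n)^2dS\right].
\label{eq:cs}
\end{equation}
The term $k=i$ equals $1/(4\pi a)$. For $k\ne i$, expand the potential of $\vec j$ in Legendre polynomials about $\vec X_k$. With $t=a^2/|\vec X_k-\vec X_i|^2\le1/4$, orthogonality gives
\begin{equation}
\frac{a\oint_{S_k}(\vec j\cdot\vec n)^2dS}{\int_{{\rm core}\ k}|\vec j|^2d\vec r}
=\frac{\sum_{l\ge1}l^2t^l/(2l+1)}{\sum_{l\ge1}l\,t^l/(2l+1)}
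\le\frac{\sum_{l\ge1}l^2t^l}{\sum_{l\ge1}l\,t^l}=\frac{1+t}{1-t}\le\frac53 .
\end{equation}
The first inequality holds because a decreasing weight lowers the mean of $l$. The integral of $|\vec j|^2$ over all space outside core $i$ is $1/(4\pi a)$. The bracket in Eq.~\eqref{eq:cs} is therefore at most $(1+\frac53)/(4\pi a)$, so $|\vec U_i|^2\le8W/(3\zeta_0)$. If a force $\vec F$ acts on tracer $i$ alone, then $W=\vec F\cdot\mathsf M^{\rm bare}_{ii}\vec F\le|\vec F||\vec U_i|$. Hence $W\le8|\vec F|^2/(3\zeta_0)$, which completes the proof of Eq.~\eqref{eq:many}.

The gain also survives caging by other tracers. Suppose that the designed tracers exclude one another at separation $2R$. The solvent free energy does not depend on their positions, so their equilibrium distribution is that of hard spheres at volume fraction $\alpha\phi$. Let $X$ be one coordinate of one tracer. For Brownian motion with mobility $\mathsf M$, the variational formula for the resolvent of a reversible process~\cite{Kipnis1986} reads
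\begin{equation}
\frac{z^2}{2}\int_0^\infty e^{-zt}\,\mathbb E\big[(X(t)-X(0))^2\big]dt
=\inf_Y\mathbb E\left[z(X-Y)^2+k_{\rm B}T\,\nabla Y\cdot\mathsf M\nabla Y\right],
\label{eq:resolvent}
\end{equation}
where $Y$ ranges over functions of the configuration and $\mathbb E$ is the equilibrium average. For a large container, the left side tends to the long-time diffusivity as $z\to0$. The right side increases with $\mathsf M$.

By Eq.~\eqref{eq:many}, the designed tracers therefore diffuse at least as fast as Brownian hard spheres with constant friction $\lambda^m\omega\zeta_0$. Let $\Xi(\alpha\phi)$ be the ratio of long-time to free diffusivity in that reference system. For bare tracers, the choice $Y=X$ bounds Eq.~\eqref{eq:resolvent} by $8k_{\rm B}T/(3\zeta_0)$. The long-time enhancement is thus at least $\Xi$ times Eq.~\eqref{eq:gain}. Since $\Xi$ does not depend on $m$, the enhancement is at least of order $m^2$ throughout the fluid range of the reference system.

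Turning to the solvent, we first use the measure of Ref.~\onlinecite{Carmer2015}. This is the average $D^{\rm avg}=\int\rho D_{\rm s}/\int\rho$ over points within a chosen distance of the nearest surface. It equals $D_0$ for bare surfaces. \emph{With Eq.~\eqref{eq:design}, $D^{\rm avg}>D_0$ for every averaging distance and every concentration.} Over the whole solvent, $D^{\rm avg}=D_0\langle(\rho/\rho_0)^{1-p}\rangle$. This exceeds $D_0$ by Jensen's inequality, since $p>1$ and $\langle\rho\rangle=\rho_0$. Restricting the average can only raise it, because $D_{\rm s}$ does not increase with distance from the nearest surface.

The same argument applies to a film of any thickness $H\ge2(R-a)$, with $r-a$ read as the distance from the nearer wall. There the whole-film average is also the long-time lateral diffusivity. The argument requires $D_{\rm s}$ to depend only on the local density. It does not apply to molecular layering, and so it does not conflict with the slowdown seen on flattening.

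A larger average need not mean faster long-range transport, since a solvent particle must also cross the compressed fluid between shells. We therefore consider the long-time diffusivity $D^{\rm eff}_{\rm s}$ from Eq.~\eqref{eq:FP} in any fixed, periodic, macroscopically isotropic array of tracers. \emph{Let $1<\alpha\le3/2$ and use Eq.~\eqref{eq:scaling}. For all sufficiently large $m$,}
\begin{equation}
\frac{D^{\rm eff}_{\rm s}}{D^{\rm eff,bare}_{\rm s}}\ge\lambda^{1-p}\,\frac{1+\phi/2}{(1-\phi)^2}\ge e^{\phi/3}
\qquad\text{whenever }0<\alpha\phi\le\tfrac34 .
\label{eq:solvent}
\end{equation}
This range includes close packing of the shells, $\alpha\phi=\pi/\sqrt{18}$.

To prove this, recall that $D^{\rm eff}_{\rm s}=\Sigma/[(1-\phi)\rho_0]$. Here $\Sigma$ is the effective conductivity of a medium with local conductivity $\rho D_{\rm s}$ and insulating cores. By Thomson's principle, $1/\Sigma$ is at most the cell average of $|\vec J|^2/(\rho D_{\rm s})$, for any periodic divergence-free $\vec J$ that vanishes in the cores and whose mean is a unit vector~\cite{Torquato2002}. We use Eq.~\eqref{eq:J} with $U=1$ around every tracer. It has the required mean, because it differs from a constant by divergence-free fields of compact support.

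Everywhere $\rho D_{\rm s}\ge\lambda^{1-p}\rho_0D_0$, and in the inner layers it is larger by the factor $\epsilon^{-\gamma(p-1)}$. Thus
\begin{equation}
\frac{\lambda^{1-p}\rho_0D_0}{\Sigma}\le1-\alpha_1\phi+(\alpha_1-1)\phi\,\frac{R_1^2}{d^2}\,\epsilon^{\gamma(p-1)}\le1-\phi .
\end{equation}
The last step holds for large $m$, since $\gamma(p-1)\ge1$ and $\epsilon R_1^2/d^2=O(1/m)$. For bare cores, the Hashin--Shtrikman bound~\cite{Hashin1962} states that $\Sigma\le\rho_0D_0(1-\phi)/(1+\phi/2)$. This gives the first inequality in Eq.~\eqref{eq:solvent}. For the second, note that $\alpha+\phi\le\alpha+3/(4\alpha)\le2$, so $c\le\phi$. Equation~\eqref{eq:lambda} then gives $(p-1)\ln\lambda\le[2+o(1)]\phi$. Finally, $-2\ln(1-\phi)\ge2\phi$ and $\ln(1+\phi/2)\ge2\phi/5$ for $\phi\le3/4$. The logarithm of the ratio is therefore at least $[\frac25-o(1)]\phi$, which proves the claim. Since $\alpha$ may be close to one, Eqs.~\eqref{eq:gain} and \eqref{eq:solvent} can be met together at any core fraction below close packing.

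Lastly, the large-$m$ results do not require exact power laws. Consider a Vogel--Fulcher solvent with $\eta\propto\exp[C_0/(\rho_{\rm c}-\rho)]$, $\eta_{\rm b}=b\eta$, and $D_{\rm s}\propto\eta^{-\xi}$ for $\frac12\le\xi\le1$. Let $\mu$, $s$ and $\kappa$ be smooth up to $\rho_{\rm c}$, with $\kappa$ and $\partial\mu/\partial\rho$ positive. Then $m=C_0\rho_0/(\rho_{\rm c}-\rho_0)^2$ diverges as $\rho_0\to\rho_{\rm c}$, and $p=\xi m$. Because $\ln\eta$ is convex in $\ln\rho$, Eq.~\eqref{eq:limit} holds as it stands.

For the design, take $K=\partial\mu/\partial\ln\rho$ at $\rho_0$. Since $\varphi/K=O(m^{-1}\ln m)$, only densities with $|\ln(\rho/\rho_0)|=O(m^{-1}\ln m)$ occur. Over this range the slopes of $\ln\eta$, $\ln D_{\rm s}$ and $\mu$ against $\ln\rho$ vary by a relative amount $O(m^{-1/2}\ln m)$. Use the same trial fields, with $g$ the actual density divided by its value outside the shells. Each exponent in our estimates is $O(\ln m)$ and changes by this relative amount, so each integrand changes by a factor $1+o(1)$. Equation~\eqref{eq:main} and the final bounds in Eqs.~\eqref{eq:gain} and \eqref{eq:solvent} are unchanged. In this solvent $\ln\ell$ grows in proportion to $\sqrt m$. The thermal condition in Eq.~\eqref{eq:scaling} therefore allows $a$ and $d$ to exceed the molecular size by any fixed power of $m$.

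\section{Conclusions}

Within continuum hydrodynamics, we have found the order of the largest tracer mobility that a radial tracer--solvent interaction can produce. The enhancement is at most $m^2$ for $m\ge5/3$, and a logarithmic repulsion achieves a fixed fraction of this value in a viscous solvent. It is thus not confined to the factors of two to three obtained by disrupting coordination shells. The loss of mobility at low loading found for flattening potentials is also avoidable. Because the logarithmic shell displaces little solvent, one potential enhances tracer and solvent motion until the shells touch.

We have not derived the continuum model from molecular dynamics. It requires shells that are thick compared with the correlation lengths of the solvent, and tracer displacements that are small compared with $d$ during a structural relaxation time. The exact constant in Eq.~\eqref{eq:main} remains open, as does the behavior between this regime and that of molecular-size tracers.

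\begin{thebibliography}{99}

\bibitem{Carmer2012} J. Carmer, G. Goel, M. J. Pond, J. R. Errington, and T. M. Truskett, Soft Matter \textbf{8}, 4083 (2012); arXiv:1110.2510.

\bibitem{Janek2026} J. Janek and A. Malijevsk\'y, ``Uniform distributions in nonuniform systems: Wall potentials generating constant density profiles in classical density functional theory,'' arXiv:2607.04863.

\bibitem{Stiles1984} P. J. Stiles and J. B. Hubbard, Chem. Phys. Lett. \textbf{105}, 655 (1984).

\bibitem{Inayoshi2012} Y. Inayoshi, A. Yoshimori, and R. Akiyama, J. Phys. Soc. Jpn. \textbf{81}, 114603 (2012); Y. Nakamura, A. Yoshimori, and R. Akiyama, J. Phys. Soc. Jpn. \textbf{83}, 064601 (2014).

\bibitem{Tuinier2006} R. Tuinier, J. K. G. Dhont, and T.-H. Fan, Europhys. Lett. \textbf{75}, 929 (2006).

\bibitem{Rings2010} D. Rings, R. Schachoff, M. Selmke, F. Cichos, and K. Kroy, Phys. Rev. Lett. \textbf{105}, 090604 (2010); arXiv:1003.4596.

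\bibitem{Yabunaka2019} S. Yabunaka and Y. Fujitani, ``Drag coefficient of a rigid spherical particle in a near-critical binary fluid mixture beyond the regime of the Gaussian model,'' arXiv:1905.07073.

\bibitem{Carmer2015} J. Carmer, A. Jain, J. A. Bollinger, F. van Swol, and T. M. Truskett, ``Tuning structure and mobility of solvation shells surrounding tracer additives,'' arXiv:1502.01484.

\bibitem{Goel2008} G. Goel, W. P. Krekelberg, J. R. Errington, and T. M. Truskett, Phys. Rev. Lett. \textbf{100}, 106001 (2008); arXiv:0801.0759.

\bibitem{Keller1967} For the incompressible case, see J. B. Keller, L. A. Rubenfeld, and J. E. Molyneux, J. Fluid Mech. \textbf{30}, 97 (1967).

\bibitem{Modica1977} L. Modica and S. Mortola, Boll. Un. Mat. Ital. B \textbf{14}, 285 (1977).

\bibitem{Nye1967} J. F. Nye, Philos. Mag. \textbf{16}, 1249 (1967).

\bibitem{Kipnis1986} For this method, see C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986).

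\bibitem{Torquato2002} S. Torquato, \emph{Random Heterogeneous Materials} (Springer, New York, 2002).

\bibitem{Hashin1962} Z. Hashin and S. Shtrikman, J. Appl. Phys. \textbf{33}, 3125 (1962).

\end{thebibliography}

\end{document}
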